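\documentclass[fleqn,10pt]{wlscirep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\title{On the exact visibility of Pauli crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pauli crystals are polygonal patterns that appear when single-shot pictures of trapped non-interacting fermions are rotated to a common orientation and superposed. Their sensitivity to noise has so far been estimated from simulations and from measurements on a few atoms. Here the histogram of the outer shell, aligned by its mean angle about the trap center, is computed exactly for every closed-shell atom number $N$ and every temperature $T$. Its angular modulation is a sum of positive exchange terms, so the maxima stay at the vertices of the polygon at all finite temperatures. For large $N$ the visibility equals $e^{-\kappa(T)N+o(N)}$, and $e^{2\kappa(T)N+o(N)}$ pictures are necessary and sufficient to see it in the histogram. The rate $\kappa$ is found in closed form. It starts at $\kappa(0)=3-4\ln2$ and strictly decreases with $T$: heating makes a large crystal exponentially more visible. Bounds for imperfect detection and for arbitrary alignment rules are also proved.
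\end{abstract}

\begin{document}
\flushbottom
\maketitle
\thispagestyle{empty}

\section*{Introduction}

A few fermionic atoms can be prepared in the ground state of a microtrap \cite{Serwane} and then detected one by one \cite{Bergschneider}. Each run of such an experiment samples the full $N$-body probability density. Correlations of high order, which leave no trace in the average density, thus become measurable.

Pauli crystals are a simple example. Gajda \emph{et al.}\ \cite{Gajda16} found that the most probable configurations of free fermions in a two-dimensional harmonic trap consist of concentric polygons, and that these polygons show up in a histogram of suitably rotated pictures. Rakshit \emph{et al.}\ \cite{Rakshit} asked how much noise this histogram tolerates. From Monte Carlo samples for $N=3$ and $N=6$ they concluded that one needs $k_BT\lesssim0.5\hbar\omega$, a detection efficiency of about $0.9$ and at least $10^3$ pictures. They also estimated melting temperatures, and inferred that thermal fluctuations largely hide bigger crystals. Holten \emph{et al.}\ \cite{Holten} then observed both crystals and conjectured that the contrast vanishes as the system grows. Other traps \cite{Gajda20} and melting by trap modulation \cite{Xiang} have been simulated since.

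The method has also been criticized. Fremling and Slingerland \cite{Fremling} showed numerically that alignment by maximal overlap imprints the chosen pattern even on independent points, and they argued that the pair correlations of free fermions cannot be crystalline. To our knowledge, no formula for the aligned histogram is available, and no law relating its contrast to $N$ and $T$ has been derived.

In this paper we obtain both, for an alignment that imprints nothing. The signal turns out to be a cyclic exchange of all atoms of the outer shell. We prove that it has a definite sign at every temperature, find its exact exponential rate in $N$, and deduce the number of pictures required. We use the known decomposition of a trapped Fermi gas into angular momentum channels \cite{Smith,Gouraud} and the positivity of one-dimensional propagator determinants, which goes back to Karlin and McGregor \cite{Karlin}. The proofs are given in Methods. No simulation is used.

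\section*{The model}

We consider polarized non-interacting fermions in an isotropic two-dimensional harmonic trap. We use oscillator units with $k_B=1$ and write $\beta=1/T$. A position is described by $t=r^2$ and the angle $\theta$, with the measure $dt\,d\theta/2\pi$. The orbitals are $\varphi_{jl}(t)e^{il\theta}$, where
\begin{equation}
\varphi_{jl}(t)=\sqrt{\frac{j!}{(j+|l|)!}}\;t^{|l|/2}e^{-t/2}L_j^{|l|}(t),\qquad E_{jl}=2j+|l|+1 .
\end{equation}
Orbitals with the same angular momentum $l$ form a \emph{channel}. We take $N=(n+1)(n+2)/2$, so that the ground state fills all orbitals with $E_{jl}\le n+1$. It has $m_l^0=\lfloor(n-|l|)/2\rfloor+1$ atoms in each channel with $|l|\le n$, and none in the others. Its energy is denoted by $\mathcal E_0$.

The Hille--Hardy formula \cite{DLMF} gives the propagator of a channel in terms of a modified Bessel function,
\begin{equation}\label{G}
G_l^s(t,t')=\sum_je^{-sE_{jl}}\varphi_{jl}(t)\varphi_{jl}(t')
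=\frac{e^{-\frac12(t+t')\coth s}}{2\sinh s}\,I_{|l|}\!\left(\frac{\sqrt{tt'}}{\sinh s}\right).
\end{equation}
We abbreviate $G_l=G_l^\beta$. In the canonical ensemble, with partition function $Z$, the pictures are distributed according to
\begin{equation}\label{P}
\mathcal P=\frac1{N!\,Z}\det\Big[\sum_lG_l(t_i,t_j)\,e^{il(\theta_i-\theta_j)}\Big]_{i,j=1}^N .
\end{equation}
The population of the ground state is $p_0=e^{-\beta\mathcal E_0}/Z$. Formulas at $T=0$ are understood as limits $\beta\to\infty$ at fixed $N$. Momenta have the same distribution as positions, so everything applies to time-of-flight pictures as well.

The radius and the angular momentum of an atom commute. Their joint distribution is
\begin{equation}\label{p}
\frac1{N!\,Z}\prod_l\det\big[G_l(t_i,t_j)\big]_{i,j:\;l_i=l_j=l}\,.
\end{equation}
Probabilities of events that involve angular momenta always refer to Eq.~(\ref{p}).

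\section{Image processing}

In each picture we select the $M$ outermost atoms, where $M$ is odd and $3\le M\le N$. The outer shells of the crystals with $N=3,6,10,15$ contain $3,5,7,9$ atoms \cite{Rakshit}, so the main case is $M=2n+1$. The angles $\theta_1,\dots,\theta_M$ of these atoms are fitted by least squares to a regular polygon with vertices at multiples of $2\pi/M$, as in Refs.~\cite{Rakshit,Holten}. For odd $M$ the optimal rotation $\alpha$ satisfies $M\alpha=\sum_i\theta_i$ modulo $2\pi$. We choose one of the $M$ equivalent solutions at random. The aligned angles $\vartheta_j=\theta_j-\alpha$ then obey
\begin{equation}\label{align}
M\vartheta_j=M\theta_j-\sum_{i=1}^M\theta_i \pmod{2\pi}.
\end{equation}

We depart from Refs.~\cite{Rakshit,Holten} in measuring radii and angles from the trap center instead of the center of mass. With this choice the procedure has no bias. Indeed, if the angles are independent and uniform given the radii, Eq.~(\ref{align}) makes each $\vartheta_j$ uniform. Subtracting the center of mass would correlate even independent atoms; three of them, for instance, could no longer lie in one open half-plane. A residual pattern in shuffled three-atom data was in fact reported in Ref.~\cite{Holten}. Center-of-mass subtraction is covered separately by Theorem~\ref{any}.

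The mean histogram of the $M$ aligned atoms has the form
\begin{equation}
C(t,\vartheta)=a_0(t)+2\sum_{k\ge1}a_k(t)\cos kM\vartheta,\qquad A_k=\int_0^\infty a_k(t)\,dt .
\end{equation}
Its \emph{visibility} is the relative modulation left after radial integration,
\begin{equation}
V=\frac2M\max_\vartheta\Big|\sum_{k\ge1}A_k\cos kM\vartheta\Big| .
\end{equation}

To state the solution, let $G_l[\mathbf z,\mathbf z']$ be the matrix with entries $G_l(z_i,z_j')$, and define
\begin{align}
F_{l,m}(t,t';x)&=\int_{0<y_1<\dots<y_{m-1}<x}\det G_l[(\mathbf y,t),(\mathbf y,t')]\,d\mathbf y,\\
Q_{l,m}(x)&=\int_{0<y_1<\dots<y_m<x}\det G_l[\mathbf y,\mathbf y]\,d\mathbf y,
\end{align}
with $F_{l,0}=0$ and $Q_{l,0}=1$. Let $\mathcal B_k$ be the event that the angular momenta of the $M$ selected atoms form an arithmetic progression with step $k$.

\begin{theorem}\label{exact}
For every $T\ge0$ and $k\ge1$,
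\begin{equation}\label{ak}
a_k(t)=\frac1Z\sum_{b\in\mathbb Z}\;\sum_{\sum_lm_l=N}\int d\tau_0\cdots d\tau_{M-2}
\prod_{i=0}^{M-1}F_{l_i,m_{l_i}}(\tau_i,\tau_{i-1};x)\prod_{l\notin\{l_i\}}Q_{l,m_l}(x),
\end{equation}
where $l_i=b+ik$, $\tau_{-1}=\tau_{M-1}=t$ and $x=\min_i\tau_i$. For $T>0$ all the $a_k(t)$ are strictly positive. At $T=0$ they are strictly positive if $k(M-1)\le2n$ and vanish otherwise. Moreover,
\begin{equation}\label{sel}
\int_0^\infty|a_k(t)|\,dt\le\Pr(\mathcal B_k),\qquad\text{and hence}\qquad V\le\frac2M .
\end{equation}
The bounds (\ref{sel}) remain valid if atoms are missed independently and the $M$ outermost detected atoms are used.
\end{theorem}

Each term of Eq.~(\ref{ak}) is one exchange cycle through all $M$ atoms. The signal is therefore an $M$-body effect, and the argument of Ref.~\cite{Fremling} based on pair correlations does not exclude it.

At $T=0$ the theorem singles out $M=2n+1$ as the largest odd polygon that produces any modulation. For this polygon the modulation is a pure cosine at every radius, which is the form fitted to the data in Ref.~\cite{Holten}. The value $2/M$ in Eq.~(\ref{sel}) is attained by the ground state of $M$ fermions on a ring. There the aligned angles are the eigenphases of a random $SU(M)$ matrix, whose density is known \cite{Nishigaki}.

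The contrast also disappears at large $N$ for any other pattern and any other choice of the rotation, including the original prescription of Refs.~\cite{Gajda16,Rakshit}.

\begin{theorem}\label{any}
Fix $T\ge0$, and let $U$ be a union of at most $N$ discs contained in $r\le N$. Shift each picture so that its center of mass is at the origin, and rotate it by an angle that depends on the picture in any measurable way. The mean number of atoms in $U$ then differs from $\int_U\rho_0$ by at most $K\sqrt{N\ln N}$. Here $\rho_0$ is the one-particle density of the ground state, and $K$ depends only on $T$.
\end{theorem}

Thus spots that cover a fixed fraction of the cloud can gain only a relative excess of order $\sqrt{\ln N/N}$. This proves the conjecture of Ref.~\cite{Holten} for the harmonic trap, in this measure of contrast.

\section{Role of experimental imperfections}

We now turn to the three limitations considered in Ref.~\cite{Rakshit}: a finite number of pictures, a nonzero temperature and missed atoms.

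\subsection{Number of pictures}

Divide the plane into sectors centered on the vertices, where $\cos M\vartheta>0$, and sectors between them. For one picture let $S=\sum_{j=1}^M\operatorname{sgn}\cos M\vartheta_j$ be the excess of atoms in the vertex sectors. The Fourier series of the square wave gives
\begin{equation}\label{S}
\langle S\rangle=\frac4\pi\Big(A_1-\frac{A_3}3+\frac{A_5}5-\dots\Big).
\end{equation}
We say that the crystal is seen if the total excess in $L$ pictures is positive. Let $L_N$ be the smallest number such that this happens with probability at least $0.99$ for every $L\ge L_N$. Since $|S|\le M$, Hoeffding's inequality \cite{Hoeffding} yields, whenever $\langle S\rangle>0$,
\begin{equation}\label{hoef}
L_N\le\big\lceil2\ln(100)\,M^2/\langle S\rangle^2\big\rceil .
\end{equation}
For the two crystals that have been observed, Eq.~(\ref{ak}) gives at $T=0$
\begin{equation}\label{small}
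N=3:\quad V=\frac\pi6,\quad L_3\le83;\qquad\qquad N=6:\quad V\ge\frac{19\pi^2}{1024},\quad L_6\le700 .
\end{equation}

The behavior at large $N$ is governed by the functions
\begin{align}
\Phi(s,\lambda,u)&=u\coth s-\sqrt{\lambda^2+\frac{u^2}{\sinh^2s}}+\lambda\arsinh\frac{\lambda\sinh s}u-s,\label{Phi}\\
W(\lambda,u)&=\sup_{0<s<\beta}\Phi(s,\lambda,u).
\end{align}
As shown in Methods, $e^{-nW}$ is the exponential cost of finding an atom with $|l|=n\lambda$ at $t=nu$ outside the cloud. The edge of the cloud is at $u=2$.

\begin{theorem}\label{rate}
Fix $T\ge0$. Let $N\to\infty$ with odd $M\le2n+1$ and $M/2n\to\xi\in(0,1]$. Then
\begin{equation}
V=e^{-\kappa N+o(N)},\qquad L_N=e^{2\kappa N+o(N)},\qquad\kappa=4\int_0^\xi W(\lambda,2)\,d\lambda>0 .
\end{equation}
\end{theorem}

For the full outer shell, $\xi=1$, the rate at $T=0$ is $\kappa=3-4\ln2\approx0.227$. The visibility then falls as $(16/e^3)^N$.

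\subsection{Temperature}

By Theorem~\ref{exact}, the absolute maxima of $C(t,\cdot)$ lie exactly at the vertices for every $T>0$ and almost every radius. The melting temperatures of Ref.~\cite{Rakshit} mark the point at which neighboring spots overlap. There is no temperature at which the angular structure itself disappears. Positivity also gives an explicit bound, valid for all $N$ and $T$:
\begin{equation}\label{DW}
A_k(T)\ge p_0\,(1+e^{-2\beta})^{-\mathcal E_0}A_k(0).
\end{equation}
The same inequality holds for $V$.

For large systems the effect of temperature is the opposite of what the small crystals suggest. At $u=2$ the function $\Phi$ has its maximum at $s=\artanh\lambda$, so
\begin{equation}\label{W2}
W(\lambda,2)=\begin{cases}\lambda-\artanh\lambda-\frac\lambda2\ln(1-\lambda^2),&\lambda\le\tanh\beta,\\[2pt]
\Phi(\beta,\lambda,2),&\lambda>\tanh\beta.\end{cases}
\end{equation}
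For $\xi=1$ an elementary integration gives
\begin{equation}\label{kappa}
\begin{split}
\kappa(T)={}&8\coth\beta-4\beta-2-3\sqrt{1+\frac4{\sinh^2\beta}}\\
&+\Big(2-\frac4{\sinh^2\beta}\Big)\arsinh\frac{\sinh\beta}2+\Big(2+\frac4{\sinh^2\beta}\Big)\ln\cosh\beta .
\end{split}
\end{equation}
The second line of Eq.~(\ref{W2}) strictly increases with $\beta$. Hence $\kappa(T)$ is \emph{strictly decreasing} on $0\le T<\infty$. It drops from $3-4\ln2$ to about $0.206$ at $T=1$, and behaves as $1/(3T)$ at high temperature. Of any two fixed temperatures, the higher one gives an exponentially larger visibility once $N$ is large. For $\xi<1$ the rate stays constant up to $T=1/\artanh\xi$ and strictly decreases beyond that point.

The selection rule (\ref{sel}) explains this. The outermost atoms must have angular momenta $-n,\dots,n$. An atom with $|l|\approx n$, however, moves on a circle of radius $\sqrt n$, well inside the cloud radius $\sqrt{2n}$. To join the outer shell it has to cross a classically forbidden region. At $T=0$ it can only tunnel, whereas at $T>0$ the atoms with $|l|>n\tanh\beta$ get there more easily through excited orbitals. Since $N\to\infty$ is taken at fixed $T$, there is no conflict with the thermal fading found for three and six atoms \cite{Rakshit,Holten}.

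\subsection{Missed atoms}

Suppose that $N$ atoms are prepared and each is missed independently with probability $\eta$. If only complete pictures are kept, the histogram does not change, and the mean number of runs per kept picture is $(1-\eta)^{-N}$. The sharp exponent of the number of runs is therefore $2\kappa-\ln(1-\eta)$.

One may try to save runs by keeping incomplete pictures. The cost remains exponential.

\begin{theorem}\label{loss}
In the limit of Theorem~\ref{rate}, let $0<\eta<1$ be fixed. Align the $M$ outermost detected atoms of each picture, and let pictures with fewer than $M$ atoms contribute zero. Then $V\le e^{-\kappa_\eta N+o(N)}$ and $L_N\ge e^{2\kappa_\eta N-o(N)}$, where
\begin{equation}\label{keta}
\kappa_\eta=\min_{1\le u\le2}\Big\{\Big(1-\frac u2\Big)^2\ln\frac1\eta+4\int_0^\xi W(\lambda,u)\,d\lambda\Big\}>0 .
\end{equation}
\end{theorem}

\section*{Discussion}

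The outer polygon of a Pauli crystal is a real many-body correlation. It survives an alignment that leaves independent atoms structureless, and its maxima persist at every finite temperature. What limits its observation is the size of the system. A few hundred ground-state pictures are enough for three or six atoms, while the number required grows as $e^{2\kappa(T)N}$. At large $N$, heating lowers this cost.

The scope of these statements should be kept in mind. The exact formula and the sharp rate concern the outer shell aligned about the trap center. With center-of-mass subtraction we have proved only the weaker Theorem~\ref{any}. For incomplete pictures we have only a one-sided bound, because missed outer atoms spoil the positivity argument. We do not claim that the most probable configuration has a regular outer $(2n+1)$-gon for large $N$; Theorem~\ref{any} applies whatever its shape is. Finally, $L_N$ refers to the histogram, and other uses of the same data may be more economical.

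\section*{Methods}

Throughout, $K$ denotes constants that may depend on $T$ and on other fixed parameters, but not on $n$ or $l$.

\subsection*{Determinants in one channel}

\begin{lemma}\label{tp}
Let $D(t,t')=\det G_l[(\mathbf y,t),(\mathbf y,t')]$. Then $D(t,t')^2\le D(t,t)D(t',t')$. If $0<y_1<\dots<y_{m-1}<\min(t,t')$, then $D(t,t')>0$, and $e^{\frac12(t+t')\coth\beta}D(t,t')$ is nondecreasing in $t$ and in $t'$.
\end{lemma}

\noindent\emph{Proof.} The determinant is a matrix element of the positive operator $e^{-\beta H}$ on antisymmetric functions, so the first claim is the Schwarz inequality. For the others, expand the Bessel function:
\begin{equation}\label{series}
G_l(t,t')=e^{-\frac12(t+t')\coth\beta}\sum_{j\ge0}\frac{(tt')^{j+|l|/2}}{(2\sinh\beta)^{E_{jl}}\,j!\,(j+|l|)!}.
\end{equation}
Apart from the exponential factors, the Cauchy--Binet formula writes $D$ as a sum over $j_1<\dots<j_m$ with positive coefficients. The summands are $\det[z_i^{j_p+|l|/2}]\det[z_i'^{\,j_p+|l|/2}]$, where $\mathbf z=(\mathbf y,t)$ and $\mathbf z'=(\mathbf y,t')$. The first determinant equals $\prod_iz_i^{|l|/2}\prod_{i<p}(z_p-z_i)$ times a Schur polynomial, whose coefficients are nonnegative. It is therefore positive and nondecreasing in its largest variable, and so is the second. At $T=0$, after normalization, only the term $j_p=p-1$ remains, and the same conclusions hold. \hfill$\Box$

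\subsection*{Proof of Theorem~\ref{exact}}

By Eq.~(\ref{align}), $a_k(t)$ is obtained by tagging one outer atom at $t$ and averaging $\exp(-i\sum_jq_j\theta_j)$. Here $q_j=k(M-1)$ for the tagged atom, $q_j=-k$ for the other outer atoms, and $q_j=0$ for the rest. The outer set depends only on the radii, so we may integrate over the angles first.

Expand Eq.~(\ref{P}) into terms
\[
\operatorname{sgn}\sigma\prod_jG_{l_j}(t_j,t_{\sigma(j)})\,e^{il_j(\theta_j-\theta_{\sigma(j)})},
\]
and put $l_j'=l_j-q_j$. A term survives the angular integration exactly when $l'_{\sigma(j)}=l_j$ for all $j$. In particular, the $l_j'$ of the outer atoms must be a rearrangement of their $l_j$. Let $f(z)=\sum_{\rm outer}z^{l_j}$, and let $l_*$ belong to the tagged atom. The condition reads
\[
z^k\big(f-z^{l_*}\big)+z^{l_*-k(M-1)}=f,
\qquad\text{that is,}\qquad
f=z^{b}\big(1+z^k+\dots+z^{k(M-1)}\big),
\]
with $b=l_*-k(M-1)$. So the outer atoms occupy the channels $b+ik$, $0\le i<M$, one in each, with the tagged atom in the last.

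Let $\tau_i$ be the coordinate of the outer atom in channel $b+ik$. The admissible $\sigma$ are the cycle $\tau_i\to\tau_{i-1}$, composed with arbitrary permutations inside the channels. The cycle is even, because $M$ is odd. Summing over the other permutations gives one determinant per channel. In channel $b+ik$ its rows are $(\mathbf y,\tau_i)$ and its columns are $(\mathbf y,\tau_{i-1})$, where $\mathbf y$ lists the other atoms of that channel. In the remaining channels the rows and columns coincide. All the $y$'s lie below $x=\min_i\tau_i$. Ordering them and counting the labelings cancels the factor $1/N!$, and Eq.~(\ref{ak}) follows.

Lemma~\ref{tp} gives positivity. At $T=0$ only $m_l=m_l^0$ contributes, so the progression must fit into $[-n,n]$. This is possible exactly when $k(M-1)\le2n$.

By the Schwarz inequality of Lemma~\ref{tp}, the modulus of the product of determinants is at most the arithmetic mean of the weights (\ref{p}) for the assignments $(l_j)$ and $(l_j')$. Every configuration in $\mathcal B_k$ occurs once as $(l_j)$ and once as $(l_j')$. This proves the first bound in Eq.~(\ref{sel}). The second follows because the events $\mathcal B_k$ are disjoint. If atoms are missed, we condition on the set of missed atoms and give them $q_j=0$. The selection rule and the Schwarz inequality are unaffected. \hfill$\Box$

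\medskip
To obtain Eq.~(\ref{DW}), keep in Eq.~(\ref{ak}) only $m_l=m_l^0$, and in each determinant only the Cauchy--Binet term $j_p=p-1$. All discarded terms are positive. Rescaling the $N$ integration variables by $\coth\beta$ turns what is left into $Z^{-1}(2\cosh\beta)^{-\mathcal E_0}A_k(0)$, which is the stated bound.

\subsection*{Three and six atoms}

At $T=0$ and $M=2n+1$ only $A_1$ is nonzero, so $V=2A_1/M$ and $\langle S\rangle=4A_1/\pi$. For $N=3$, Eq.~(\ref{ak}) is the product of the radial overlaps between the channels $(-1,0)$, $(0,1)$ and $(1,-1)$. Hence $A_1=\Gamma(3/2)^2=\pi/4$.

For $N=6$ the inner atom, at $y$, belongs to channel $0$, whose Slater determinant is $(t-y)e^{-(t+y)/2}$ up to sign. Thus
\begin{equation}
A_1=\frac14\int_0^\infty e^{-y}\,\Gamma(3,y)\,\Gamma(\tfrac52,y)^2J(y)^2\,dy,\qquad J(y)=\int_y^\infty(t-y)\sqrt t\,e^{-t}dt .
\end{equation}
We have $\Gamma(3,y)=(2+2y+y^2)e^{-y}$, $\Gamma(\frac52,y)\ge\Gamma(\frac52)(1+y)e^{-y}$ and $J(y)\ge\Gamma(\frac52)e^{-y}$. These give $A_1\ge95\pi^2/2048$. Equation~(\ref{small}) now follows from Eq.~(\ref{hoef}).

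\subsection*{Estimates for large systems}

\emph{Change of ensemble.} Consider the grand canonical ensemble with $\mu=n+3/2$. In it the channels are independent determinantal processes \cite{HKPV} with kernels
\[
\gamma_l(t,t')=\sum_j\frac{\varphi_{jl}(t)\varphi_{jl}(t')}{1+e^{\beta(E_{jl}-\mu)}} .
\]
The $N$-atom ground state has probability $\prod_{j,l}(1+e^{-\beta|E_{jl}-\mu|})^{-1}\ge e^{-Kn}$. This has two consequences. First, $p_0\ge e^{-Kn}$. Second, any canonical probability is at most $e^{Kn}$ times the grand canonical one. Since $N\sim n^2/2$, such factors are $e^{o(N)}$.

\emph{The function $\Phi$.} From $\sum_lI_l(z)e^{lw}=e^{z\cosh w}$ we get $I_l(z)\le e^{z\cosh w-lw}$. Optimizing over $w$ gives
\begin{equation}\label{debye}
e^{sn}G_l^s(t,t)\le\frac{\exp[-n\Phi(s,|l|/n,t/n)]}{2\sinh s}.
\end{equation}
By Debye's expansion \cite{DLMF}, the two sides agree up to a factor $e^{o(n)}$ when $|l|/n$ and $t/n$ have positive limits. Since $G_l^s(t,t)$ is a Laplace transform in $s$, it follows that $\Phi$ is concave in $s$. Differentiation gives
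\begin{gather}
\partial_\lambda\Phi=\arsinh\frac{\lambda\sinh s}u,\qquad
\partial_u\Phi=\coth s-\sqrt{\frac{\lambda^2}{u^2}+\frac1{\sinh^2s}},\nonumber\\
\partial_s\Phi=\coth s\,\sqrt{\lambda^2+\frac{u^2}{\sinh^2s}}-\frac u{\sinh^2s}-1 .
\end{gather}
We need the range $0\le\lambda\le1\le u$. There $0\le\partial_u\Phi\le1$, so $W$ is nondecreasing and $1$-Lipschitz in $u$. It is also nondecreasing in $\lambda$.

As $s$ runs from $0$ to $\infty$, $\Phi$ starts at $0$ and $\partial_s\Phi$ decreases from $u/2+\lambda^2/(2u)-1$ to $\lambda-1$. By analyticity the decrease is strict unless $\lambda=u$. For $u\le2$ it follows that $W(\lambda,u)>0$ exactly when $\lambda>\lambda_u=\sqrt{u(2-u)}$. At $u=2$ the derivative vanishes for $\tanh s=\lambda$, which gives Eq.~(\ref{W2}). In particular $W(\cdot,2)$ is strictly increasing, and $\kappa$ and $\kappa_\eta$ are positive.

\emph{Tails.} For finite $s\le\beta$ the Fermi factor is at most $e^{-s(E-\mu)}$. Also, $\partial_u\Phi$ is bounded below by a positive constant for $u\ge2$ and $\lambda\le1$. Integrating Eq.~(\ref{debye}) therefore gives
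\begin{equation}\label{tail}
\int_{nu}^\infty\gamma_l(t,t)\,dt\le e^{s\mu}\int_{nu}^\infty G_l^s(t,t)\,dt\le Kn\,e^{-n\Phi(s,\lambda,u)}
\qquad\text{for }|l|\ge n\lambda .
\end{equation}

\emph{Depletion of the cloud.} The next lemma will bound the probability that a large part of the cloud appears empty. Its proof follows the trace estimate of Laptev and Safarov \cite{Laptev}.

\begin{lemma}\label{laplace}
Let $g\ge0$ be bounded and Lipschitz. Let $X_l=\sum g(t_j/n)$, summed over the atoms of channel $l$, where $|l|\le n$. In the grand canonical ensemble, $\ln\langle e^{-X_l}\rangle\le-\langle X_l\rangle+K$.
\end{lemma}

\noindent\emph{Proof.} Put $w(t)=e^{-g(t/n)}$. Then $\langle e^{-X_l}\rangle=\det(1-\sqrt{1-w}\,\gamma_l\sqrt{1-w})$. Since $w$ is bounded away from zero, the logarithm of this determinant is Lipschitz in $\gamma_l$ for the trace norm. So is $\langle X_l\rangle$. The kernel $\gamma_l$ is within trace distance $K$ of the ground-state projector $\Pi$ of the channel, so we may replace it by $\Pi$.

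The determinant is then that of $\Pi w\Pi$ on the range of $\Pi$. In each eigenvector of this operator, Taylor's formula gives $\ln\langle w\rangle\le\langle\ln w\rangle+K\operatorname{Var}w$. The variances add up to
\[
\frac12\iint\big(w(t)-w(t')\big)^2\Pi(t,t')^2\,dt\,dt'
\le\frac K{n^2}\,\|(1-\Pi)\,t\,\Pi\|_{HS}^2=\frac K{n^2}\,m_l^0(m_l^0+|l|)\le K .
\]
The equality is the three-term recurrence of the Laguerre functions. \hfill$\Box$

\subsection*{Upper bound on the harmonics}

We treat all $0\le\eta<1$ together. By Eq.~(\ref{sel}) it suffices to bound the grand canonical probability of $\bigcup_k\mathcal B_k$. Channels with $|l|>n^3$ are all empty except with probability $Ke^{-\beta n^3/2}$. Only polynomially many progressions remain, so it is enough to bound each of them uniformly.

Fix a progression with step $k\ge k_0$, where $k_0$ is $1$ or $2$. Let $x$ be the smallest value of $t$ among the selected atoms, and suppose that $nu\le x\le nu'$ with $1\le u\le u'\le2$. Two events must then occur:
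\begin{enumerate}
\item[(i)] every channel of the progression with $|l|>n\lambda_u$ has an atom with $t\ge nu$;
\item[(ii)] the channels with $|l|\le n\lambda_u$ contain at most $M$ detected atoms with $t>nu'$.
\end{enumerate}
They involve different channels and are independent.

For (i), note that the $i$-th smallest $|l|$ in the progression is at least $k_0(i-1)/2$, and that $W(\lambda,u)=0$ for $\lambda\le\lambda_u$. Approximate the monotone function $W(\cdot,u)$ from below by step functions, so that Eq.~(\ref{tail}) is needed for only finitely many values of $s$. Multiplying over the channels gives
\begin{equation}\label{i}
\Pr(\mathrm i)\le\exp\Big[-4N\int_0^\xi W\big(\min(k_0\lambda,1),u\big)\,d\lambda+o(N)\Big].
\end{equation}

For (ii), let $Y$ count all atoms, detected or not, that have $|l|\le n\lambda_u$ and $t>nu'$. Take $0<z<1$ and put $\eta'=\eta+(1-\eta)z$. Markov's inequality gives $\Pr(\mathrm{ii})\le z^{-M}\langle\eta'^{\,Y}\rangle$.

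By the Thomas--Fermi law \cite{Dean}, the mean number of atoms in the whole gas with $t>nv$ is $N(1-v/2)^2+o(N)$ for $0\le v\le2$. For $v\ge u$, the channels with $|l|>n\lambda_u$ contribute only $o(N)$ to this number. Indeed, those with $|l|>n$ hold $O(n)$ atoms on average, and those with $n\lambda_u<|l|<n(\lambda_u+\delta)$ hold $O(\delta n^2+n)$ atoms. The rest contribute exponentially little, by Eq.~(\ref{tail}).

Now apply Lemma~\ref{laplace} to the $O(n)$ channels with $|l|\le n\lambda_u$. Choose Lipschitz functions $g(v)$ that approximate $\ln(1/\eta')\,\mathbf 1_{v>u'}$ from below. The result is
\begin{equation}\label{ii}
\Pr(\mathrm{ii})\le\exp\big[-N(1-u'/2)^2\ln(1/\eta')+o(N)\big].
\end{equation}

If $x<n$ we use (ii) alone, with $u=u'=1$. If $x>2n$ we use (i) alone, with $u=2$. We cover $[1,2]$ by finitely many intervals $[u,u']$ and let $N\to\infty$. Then we let $z\to0$, and finally we shrink the intervals. For $\eta>0$ this gives $\sum_k|A_k|\le e^{-\kappa_\eta N+o(N)}$. For $\eta=0$ the rate in Eq.~(\ref{ii}) becomes arbitrarily large unless $u'=2$, and we obtain
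\begin{equation}\label{upper}
\sum_{k\ge1}A_k\le e^{-\kappa N+o(N)},\qquad\sum_{k\ge2}A_k\le e^{-\kappa'N+o(N)} .
\end{equation}
Here $\kappa'=4\int_0^\xi W(\min(2\lambda,1),2)\,d\lambda$ is strictly larger than $\kappa$.

\subsection*{Lower bound on the first harmonic}

Let $\eta=0$, fix $u>2$ and put $x_0=nu$. All terms of Eq.~(\ref{ak}) are nonnegative. We keep only the progression $|l|\le(M-1)/2$, the occupations $m_l^0$, and the region in which $x_0\le\tau_i\le x_0+1$ and all $y<x_0$. There Lemma~\ref{tp} gives $F(\tau_i,\tau_{i-1};x_0)\ge e^{-\coth\beta}F(x_0,x_0;x_0)$. Hence
\begin{equation}\label{lower}
A_1\ge p_0\,e^{-M\coth\beta}\prod_{|l|\le(M-1)/2}\tilde F_l\prod_{(M-1)/2<|l|\le n}\tilde Q_l .
\end{equation}
Here $\tilde F_l$ and $\tilde Q_l$ are $F_{l,m_l^0}(x_0,x_0;x_0)$ and $Q_{l,m_l^0}(x_0)$, divided by the Boltzmann factor of the ground state of the channel.

Both quantities are sums over the Slater states $\Sigma$ of the channel, with weights $e^{-\beta\Delta_\Sigma}$, where $\Delta_\Sigma$ is the excitation energy. For $\tilde Q_l$ the summand is the probability that no atom lies beyond $x_0$. For $\tilde F_l$ it is the probability density of the outermost atom at $x_0$. In a Slater state the two-point function is at most the product of the densities. Keeping one state therefore gives
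\begin{equation}\label{one}
\tilde Q_l\ge e^{-\beta\Delta_\Sigma}(1-\epsilon_\Sigma),\qquad
\tilde F_l\ge e^{-\beta\Delta_\Sigma}(1-\epsilon_\Sigma)\sum_{j\in\Sigma}\varphi_{jl}(x_0)^2,\qquad
\epsilon_\Sigma=\sum_{j\in\Sigma}\int_{x_0}^\infty\varphi_{jl}^2\,dt .
\end{equation}
For the ground state, $\epsilon_\Sigma\to0$ uniformly in $l$. This follows from Eq.~(\ref{tail}) at $T=0$, since $\Phi(s,0,u)=u\tanh(s/2)-s$ is positive for small $s$. So for large $n$ we have $\tilde Q_l\ge\frac12$ and $\tilde F_l\ge\frac12\varphi_{0l}(x_0)^2\ge\frac12e^{-nu}$.

Next let $|l|/n\to\lambda\in(0,1)$, and abbreviate $\Phi(s)=\Phi(s,\lambda,u)$. We claim that
\begin{equation}\label{claim}
\tilde F_l\ge e^{-nW(\lambda,u)-o(n)} .
\end{equation}
Fix $s>0$, and give orbital $j$ a probability proportional to $e^{-sE_{jl}}\varphi_{jl}(x_0)^2$. The normalizing sum is $G_l^s(x_0,x_0)=e^{-n[\Phi(s)+s]+o(n)}$, and its exponent is differentiable in $s$. By Chernoff's bound, $E_{jl}/n$ concentrates at $1+\Phi'(s)$. Only $O(n)$ orbitals lie in this energy range, so one of them satisfies
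\begin{equation}\label{orb}
E_{jl}=n[1+\Phi'(s)]+o(n),\qquad\varphi_{jl}(x_0)^2\ge e^{-n[\Phi(s)-s\Phi'(s)]-o(n)} .
\end{equation}
Let $s_0$ be the unique zero of $\Phi'$. There are two cases.

If $\beta\ge s_0$, take $s>s_0$. Then $\Phi'(s)<0$, so the orbital (\ref{orb}) is occupied in the ground state. Using the ground state in Eq.~(\ref{one}) and letting $s\to s_0$ proves Eq.~(\ref{claim}).

If $\beta<s_0$, take $s=\beta$. Let $\Sigma$ be the ground state with its highest orbital replaced by the orbital (\ref{orb}). Then $\Delta_\Sigma=n\Phi'(\beta)+o(n)$. By Eq.~(\ref{tail}), the weight of the new orbital beyond $x_0$ is at most
\[
e^{\beta E_{jl}}\int_{x_0}^\infty G_l(t,t)\,dt\le e^{-n[\Phi(\beta)-\beta\Phi'(\beta)]+o(n)} .
\]
This tends to zero, by strict concavity. Equation~(\ref{one}) now gives $\tilde F_l\ge e^{-n\Phi(\beta)-o(n)}$, which is again Eq.~(\ref{claim}).

The uniform bound $\tilde F_l\ge\frac12e^{-nu}$ allows us to apply Fatou's lemma to the logarithm of Eq.~(\ref{lower}). We get $\liminf N^{-1}\ln A_1\ge-4\int_0^\xi W(\lambda,u)\,d\lambda$. Letting $u\to2$ yields
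\begin{equation}\label{A1}
A_1\ge e^{-\kappa N-o(N)} .
\end{equation}

\subsection*{Proof of Theorems~\ref{rate} and~\ref{loss}}

For $\eta=0$ we have $V=(2/M)\sum_kA_k$. Equations (\ref{upper}) and (\ref{A1}) give the rate of $V$. They also show that $A_1$ dominates Eq.~(\ref{S}), so $\langle S\rangle=e^{-\kappa N+o(N)}$. Equation~(\ref{hoef}) then gives $L_N\le e^{2\kappa N+o(N)}$.

For the converse, note that $S$ is an odd integer. Its variance is therefore at least $1/2$ for large $N$. Its third absolute central moment is at most $2M$ times the variance. By the Berry--Esseen theorem \cite{Feller}, the total excess in $L$ pictures is positive with probability at most
\[
\tfrac12+K\sqrt L\,|\langle S\rangle|+KM/\sqrt L .
\]
For $L=\lfloor e^{(2\kappa-\delta)N}\rfloor$ with $0<\delta<2\kappa$, this tends to $1/2$. Hence $L_N\ge e^{2\kappa N-o(N)}$.

For $\eta>0$, both $V$ and $|\langle S\rangle|$ are at most $e^{-\kappa_\eta N+o(N)}$. At least $M$ atoms are detected with probability tending to one, and $S$ is then odd. The same Berry--Esseen argument applies. \hfill$\Box$

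\subsection*{Proof of Theorem~\ref{any}}

The center of mass $\mathbf X$ separates as an independent oscillator, so $\langle|\mathbf X|^2\rangle=\coth(\beta/2)/N$. Pictures with $|\mathbf X|>1$ thus change the mean count by at most $K$.

The rigid motions with a shift of length at most $1$ have a net of polynomially many elements that approximates each of them to within $N^{-4}$ on the disc $r\le N+1$. Let $U^\pm$ be obtained from $U$ by changing all radii by $\pm N^{-4}$. For every such motion, the count in the moved $U$ lies between the counts in $U^-$ and $U^+$, moved by an element of the net.

The thermal state is a mixture of Slater states. In each of them, the count in a fixed set is distributed as a sum of $N$ independent Bernoulli variables \cite{HKPV}. By Hoeffding's inequality and a union bound, the largest deviation of the net counts from their means has expectation at most $K\sqrt{N\ln N}$. It remains to compare those means with $\int_U\rho_0$, which involves three errors.

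First, the density of a Slater state of energy $\mathcal E$ differs from $\rho_0$ in $L^1$ by at most $2(\mathcal E-\mathcal E_0)$. By Jensen's inequality, $\langle\mathcal E-\mathcal E_0\rangle\le(2/\beta)\ln[1/p_0(2T)]\le Kn$.

Second, $\rho_0\le N$ and the area of $U^+\setminus U^-$ is $O(N^{-2})$, so the change of radii costs $O(1/N)$.

Third, rotations preserve $\rho_0$, and the shift changes its integral by at most $|\mathbf X|\,\|\nabla\rho_0\|_1$. Each component of $\nabla\rho_0$ is the density of the commutator of a derivative with the ground-state projector. This commutator connects only the last filled and the first empty energy shell, so it has rank $O(n)$ and norm $O(\sqrt n)$. Hence $\|\nabla\rho_0\|_1\le Kn^{3/2}$, and the mean error is $O(N^{1/4})$.

All three errors are $O(\sqrt N)$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Serwane} Serwane, F. \emph{et al.} Deterministic preparation of a tunable few-fermion system. \emph{Science} \textbf{332}, 336 (2011).
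\bibitem{Bergschneider} Bergschneider, A. \emph{et al.} Spin-resolved single-atom imaging of $^6$Li in free space. \emph{Phys. Rev. A} \textbf{97}, 063613 (2018).
\bibitem{Gajda16} Gajda, M., Mostowski, J., Sowi\'nski, T. \& Za\l uska-Kotur, M. Single-shot imaging of trapped Fermi gas. \emph{EPL} \textbf{115}, 20012 (2016).
\bibitem{Rakshit} Rakshit, D., Mostowski, J., Sowi\'nski, T., Za\l uska-Kotur, M. \& Gajda, M. On the observability of Pauli crystals. arXiv:1707.09860 (2017).
\bibitem{Holten} Holten, M. \emph{et al.} Observation of Pauli crystals. \emph{Phys. Rev. Lett.} \textbf{126}, 020401 (2021).
\bibitem{Gajda20} Gajda, M., Mostowski, J., Pylak, M., Sowi\'nski, T. \& Za\l uska-Kotur, M. Pauli crystals -- interplay of symmetries. arXiv:2009.04840 (2020).
\bibitem{Xiang} Xiang, J., Molignini, P., B\"uttner, M. \& Lode, A. U. J. Pauli crystal melting in shaken optical traps. arXiv:2204.10335 (2022).
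\bibitem{Fremling} Fremling, M. \& Slingerland, J. K. An investigation of pre-crystalline order, ruling out Pauli crystals and introducing Pauli anti-crystals. arXiv:1903.02067 (2019).
\bibitem{Smith} Smith, N. R., Le Doussal, P., Majumdar, S. N. \& Schehr, G. Counting statistics for non-interacting fermions in a $d$-dimensional potential. arXiv:2008.01045 (2020).
\bibitem{Gouraud} Gouraud, G., Le Doussal, P. \& Schehr, G. Hole probability for noninteracting fermions in a $d$-dimensional trap. arXiv:2104.08574 (2021).
\bibitem{Karlin} Karlin, S. \& McGregor, J. Coincidence probabilities. \emph{Pacific J. Math.} \textbf{9}, 1141 (1959).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sections 10.41 and 18.18.
\bibitem{Nishigaki} Nishigaki, S. Eigenphase distributions of unimodular circular ensembles. \emph{Prog. Theor. Exp. Phys.} \textbf{2024}, 021A02 (2024).
\bibitem{Hoeffding} Hoeffding, W. Probability inequalities for sums of bounded random variables. \emph{J. Am. Stat. Assoc.} \textbf{58}, 13 (1963).
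\bibitem{HKPV} Hough, J. B., Krishnapur, M., Peres, Y. \& Vir\'ag, B. Determinantal processes and independence. \emph{Probab. Surv.} \textbf{3}, 206 (2006).
\bibitem{Laptev} Laptev, A. \& Safarov, Yu. Szeg\H{o} type limit theorems. \emph{J. Funct. Anal.} \textbf{138}, 544 (1996).
\bibitem{Dean} Dean, D. S., Le Doussal, P., Majumdar, S. N. \& Schehr, G. Noninteracting fermions at finite temperature in a $d$-dimensional trap: universal correlations. \emph{Phys. Rev. A} \textbf{94}, 063622 (2016).
\bibitem{Feller} Feller, W. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, Section XVI.5 (Wiley, 1971).
\end{thebibliography}
\end{document}
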